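\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\def\CC{\mathbb C}
\def\RR{\mathbb R}

\begin{document}

\title[The Audenaert--Ruskai conjecture]{The Audenaert--Ruskai conjecture for channels with large output dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Audenaert and Ruskai conjectured that every quantum channel from $M_n$ to $M_m$ is the average of $m$ channels of Choi rank at most $n$. We prove this conjecture, in its strong form with equal weights, for every $n$ and all $m\ge 64n^3(n^2+1)^5$. For each input dimension this leaves only finitely many output dimensions, which we do not settle. The result follows from a block version of the theorem that a traceless matrix is unitarily equivalent to one with zero diagonal. For large $k$, any $n^2+2n-1$ traceless hermitian matrices of order $kn$ can be conjugated by a single unitary so that all of their diagonal $n\times n$ blocks are traceless. We end with examples showing that the number $n^2+2n-1$ is optimal and that a lower bound on $k$ is necessary.
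\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $M_n$ denote the algebra of complex $n\times n$ matrices, with matrix units $E_{ab}$. A \emph{quantum channel} is a completely positive, trace preserving map $\Phi:M_n\to M_m$. By Choi's theorem \cite{Ch}, a linear map $\Phi$ is a channel if and only if its Choi matrix
\[
J(\Phi)=\sum_{a,b=1}^n E_{ab}\otimes\Phi(E_{ab})\in M_n\otimes M_m
\]
is positive semidefinite and satisfies
\begin{equation}\label{choi}
\tr\big((H\otimes I_m)J(\Phi)\big)=\tr H\qquad\text{for all }H\in M_n.
\end{equation}
The rank of $J(\Phi)$ is the \emph{Choi rank} of $\Phi$. It is the least number of Kraus operators $K_a$ in a representation $\Phi(H)=\sum_aK_aHK_a^*$. The Choi rank can be as large as $mn$, whereas an extreme channel has Choi rank at most $n$ \cite{Ch}. A generic channel therefore cannot be a mixture of fewer than $m$ channels of Choi rank at most $n$. The following conjecture, from Ruskai's 2007 list of open problems \cite{Ru}, asserts that this lower bound is attained.

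\begin{conjecture}[Audenaert--Ruskai]\label{conj}
For every channel $\Phi:M_n\to M_m$ there are channels $\Phi_1,\dots,\Phi_m$ of Choi rank at most $n$ such that
\[
\Phi=\frac1m(\Phi_1+\dots+\Phi_m).
\]
\end{conjecture}

The weak form of the conjecture allows arbitrary convex weights. For $n=1$ the conjecture says that a density matrix of order $m$ is an average of $m$ rank one projections, which follows from Horn's theorem on diagonals of hermitian matrices \cite{Ho}. Thus Conjecture \ref{conj} is a block version of that result. The case $m=2$ follows from an argument of Ruskai, Szarek, and Werner, see \cite{RSW,Ru}. Numerical evidence in low dimensions was given by Wang and Sanders \cite{WS}. We also recall a preprint of Kumar and Wolf \cite{KW} which treats qubit inputs, the weak form for $m=n=3$, and certain classes of channels in all dimensions. We quote it from memory and do not use it.

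In this paper we prove the conjecture for an arbitrary input dimension, provided that the output dimension exceeds an explicit polynomial in it. No assumption is made on the channel.

\begin{theorem}\label{main}
Let $k\ge 64n^3(n^2+1)^5$. Every channel $\Phi:M_n\to M_m$ of Choi rank at most $kn$ is the average of $k$ channels of Choi rank at most $n$. In particular, Conjecture \ref{conj} holds whenever
\[
m\ge 64n^3(n^2+1)^5.
\]
\end{theorem}

Consequently, once the Choi rank $r$ of a channel is large in terms of $n$, the least number of channels of Choi rank at most $n$ needed to mix it is exactly $\lceil r/n\rceil$. Theorem \ref{main} falls short of the full conjecture, since it says nothing about the remaining values of $m$. Example \ref{ex3} shows that its first assertion is false for $2\le k\le n/2$. A proof of Conjecture \ref{conj} in that range would have to use the output dimension, and not only the bound that it imposes on the Choi rank.

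Theorem \ref{main} follows from a result about arbitrary hermitian matrices. A classical theorem, see \cite{Fi}, states that a traceless complex matrix is unitarily equivalent to a matrix with zero diagonal. Equivalently, two traceless hermitian matrices have zero diagonals in a common orthonormal basis. This fails for three matrices. We determine what replaces the number two when diagonal entries are replaced by the traces of many diagonal $n\times n$ blocks.

\begin{theorem}\label{block}
Let $1\le N\le n^2+2n-1$ and $k\ge 64n^3(N+1)^5$. For any traceless hermitian matrices $G_1,\dots,G_N$ of order $kn$ there are orthogonal projections $P_1,\dots,P_k$ of rank $n$ such that
\begin{equation}\label{goal}
P_1+\dots+P_k=I\qquad\text{and}\qquad\tr(G_aP_j)=0\quad\text{for all }a,j.
\end{equation}
For $N=n^2+2n$ the conclusion fails for every $k\ge2$.
\end{theorem}

The projections in \eqref{goal} can be chosen one at a time while the remaining space is large. The difficulty lies in the last steps, where the next projection need not exist. We handle it by setting aside, at the start, a subspace on most of which all $G_a$ act as scalars. This subspace can then be decomposed together with whatever is left over. The plan is modeled on the absorbing method of extremal combinatorics \cite{RRS}.

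In Section \ref{S2} we prove a halving lemma for positive matrices, and deduce \eqref{goal} for matrices with a large common eigenspace. In Section \ref{S3} we construct the individual projections and the absorbing subspace. In Section \ref{S4} we prove the existence statements of Theorems \ref{block} and \ref{main}. Section \ref{S5} contains the examples, including the one required for the last sentence of Theorem \ref{block}.

\section{Basic rank reduction and dilation results}\label{S2}

In Sections \ref{S2}--\ref{S4} we fix positive integers $n$ and $N$ such that
\begin{equation}\label{q}
q:=N+1<(n+1)^2.
\end{equation}
The letter $G$ denotes an $N$-tuple $(G_1,\dots,G_N)$ of hermitian operators on a finite dimensional complex Hilbert space $V$. For a hermitian operator $T$ we write
\[
G(T)=(\tr G_1T,\dots,\tr G_NT)\in\RR^N,
\]
and we list the eigenvalues of $T$ as $\lambda_1(T)\ge\lambda_2(T)\ge\cdots$. The orthogonal projection onto a subspace $E$ is denoted by $P_E$.

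\begin{definition}
The tuple $G$ is \emph{traceless} if $G(I)=0$. A subspace $E\subset V$ is \emph{balanced} if $G(P_E)=0$.
\end{definition}

The compression of $G$ to a balanced subspace is traceless. If $E\subset E'$ are both balanced, then so is $E'\ominus E$.

\subsection{Rank reduction}
The first lemma is the standard extreme point argument of Barvinok \cite{Ba} and Pataki \cite{Pa}.

\begin{lemma}\label{bp}
Let $0\le T_0\le I$. There is an operator $0\le T\le I$ with $G(T)=G(T_0)$ and $\tr T=\tr T_0$ which has at most $n$ eigenvalues in $(0,1)$.
\end{lemma}

\begin{proof}
Let $T$ be an extreme point of the compact convex set of operators $0\le T\le I$ satisfying the two equalities. Suppose that $T$ has $n+1$ orthonormal eigenvectors with eigenvalues in $(0,1)$. The hermitian operators supported on their span form a real space of dimension $(n+1)^2>q$. Hence one of them, say $Y\ne0$, satisfies $G(Y)=0$ and $\tr Y=0$. Then $T\pm\varepsilon Y$ lie in the set for small $\varepsilon>0$, which is a contradiction.
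\end{proof}

We need to lower the ranks of two complementary summands at the same time. For this we use an odd function on a connected union of faces. The idea is that of Dobbins' theorem on barycenters of points in the skeleton of a polytope \cite{Do}. The required connectedness is a variant of the connectedness of the one-skeleton of a convex body \cite{LR}, and we include its proof.

\begin{lemma}\label{conn}
Let $\mathcal K$ be a nonempty compact convex set in a Euclidean space, and let $S\subset\mathcal K$ be closed. Assume that:
\begin{enumerate}
\item[(i)] if an interior point of a segment in $\mathcal K$ lies in $S$, then the whole segment lies in $S$;
\item[(ii)] every point of $\mathcal K\setminus S$ is the center of a two dimensional disc contained in $\mathcal K$.
\end{enumerate}
Then $S$ is nonempty and connected.
\end{lemma}

\begin{proof}
We use induction on $\dim\mathcal K$, and we may assume that $\mathcal K$ has nonempty interior. There is nothing to prove if $S=\mathcal K$. Otherwise $\dim\mathcal K\ge2$ by (ii), and $S$ lies in the boundary of $\mathcal K$ by (i).

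For a unit vector $\varphi$, let $\mathcal K_\varphi$ be the set where $\langle\cdot,\varphi\rangle$ attains its maximum on $\mathcal K$. A disc in $\mathcal K$ whose center lies in $\mathcal K_\varphi$ is contained in $\mathcal K_\varphi$. So the pair $(\mathcal K_\varphi,S\cap\mathcal K_\varphi)$ satisfies (i) and (ii). By induction, $S\cap\mathcal K_\varphi$ is nonempty and connected.

Suppose that $S$ is the disjoint union of nonempty closed sets $S_1$ and $S_2$. Put
\[
A_i=\{\varphi: S_i\cap\mathcal K_\varphi\ne\emptyset\},\qquad i=1,2.
\]
By the previous paragraph, $A_1$ and $A_2$ are disjoint and cover the unit sphere. They are closed by compactness. They are nonempty because every boundary point of $\mathcal K$ lies in some $\mathcal K_\varphi$. Since $\dim\mathcal K\ge2$, the sphere is connected, and we have a contradiction.
\end{proof}

\begin{lemma}\label{half}
Let $X\ge0$ have rank at most $n+e$, where $e\ge0$ is an integer. Then $X=X_++X_-$, where
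\[
X_\pm\ge0,\qquad G(X_\pm)=\tfrac12G(X),\qquad\rank X_\pm\le n+\lfloor e/2\rfloor.
\]
\end{lemma}

\begin{proof}
If $\rank X\le n$, take $X_\pm=X/2$. Otherwise, by decreasing $e$ we may assume that $\rank X=n+e$ and $e\ge1$. Write $X=AA^*$ with $A:\CC^{n+e}\to V$. Replacing $G_a$ by $A^*G_aA$ reduces the lemma to the case $V=\CC^{n+e}$ and $X=I$. Let
\[
\mathcal K=\{Z=Z^*:-I\le Z\le I,\ G(Z)=0\}.
\]
Let $S$ consist of those $Z\in\mathcal K$ which have at least $e$ eigenvalues in $\{-1,1\}$, counted with multiplicity. The set $S$ is closed and $S=-S$.

Suppose that $Z=tZ'+(1-t)Z''$ with $Z',Z''\in\mathcal K$ and $0<t<1$. If $Zv=\pm v$, then $Z'v=Z''v=\pm v$, since $Z'$ and $Z''$ are contractions. This gives condition (i) of Lemma \ref{conn}. If $Z\in\mathcal K\setminus S$, then $Z$ has $n+1$ orthonormal eigenvectors with eigenvalues in $(-1,1)$. The hermitian operators $Y$ supported on their span with $G(Y)=0$ form a space of dimension at least $(n+1)^2-N\ge2$. For all small such $Y$ we have $Z+Y\in\mathcal K$. This gives (ii). Hence $S$ is nonempty and connected.

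Let $j=\lceil e/2\rceil$. The function $Z\mapsto\lambda_j(Z)-\lambda_j(-Z)$ is continuous and odd, so it vanishes at some $Z\in S$. One of the numbers $\pm1$ is an eigenvalue of $Z$ of multiplicity at least $j$. Thus one of $\lambda_j(Z)$ and $\lambda_j(-Z)$ equals $1$, and therefore both do. The operators $X_\pm=(I\pm Z)/2$ have rank at most $n+e-j=n+\lfloor e/2\rfloor$, and they satisfy the other requirements.
\end{proof}

\subsection{Dilation}
When the $G_a$ have a large common eigenspace, a Naimark dilation converts the summands from Lemma \ref{half} into projections.

\begin{proposition}\label{finish}
Let $p$ be a power of $2$, let $\dim V=pn$, and let $G$ be traceless. Suppose that there are a point $\kappa\in\RR^N$ and a subspace $C\subset V$ of codimension less than $p+n$ such that $G_ac=\kappa_ac$ for all $c\in C$ and all $a$. Then $V$ is an orthogonal sum of $p$ balanced subspaces of dimension $n$.
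\end{proposition}

\begin{proof}
Let $F=C^\perp$ and $G'_a=G_a-\kappa_aI$. Then $G'_a=P_FG'_aP_F$, and
\[
G'(P_F)=G'(I)=-pn\kappa.
\]
We have $\rank P_F\le n+(p-1)$. Apply Lemma \ref{half} to $G'$ and $P_F$, then to each summand, and so on. After $\log_2p$ rounds we obtain
\[
P_F=X_1+\dots+X_p,\qquad X_j\ge0,\quad\rank X_j\le n,\quad G'(X_j)=-n\kappa.
\]
Write $X_j=Y_jY_j^*$ with $Y_j:\CC^n\to F$. The operator $Y=[Y_1|\cdots|Y_p]:\CC^{pn}\to F$ satisfies $YY^*=I_F$. Completing its orthonormal rows to a basis gives a unitary $U=[U_1|\cdots|U_p]:\CC^{pn}\to V$ with $P_FU=Y$. The operators $P_j=U_jU_j^*$ are projections of rank $n$ with sum $I$, and $P_FP_jP_F=X_j$. Therefore
\[
G(P_j)=G'(P_j)+n\kappa=G'(X_j)+n\kappa=0.\qedhere
\]
\end{proof}

\section{Construction of balanced subspaces}\label{S3}

In this section we construct balanced subspaces of a prescribed dimension for which the compression of $G$ has a large common eigenspace. For a unit vector $x$ we write $g(x)=G(xx^*)$. For $u\in\RR^N$ we write $u\cdot G=\sum_au_aG_a$.

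\begin{definition}
Two vectors $x,y$ are \emph{uncoupled} if $y$ is orthogonal to $x,G_1x,\dots,G_Nx$. For $1\le D\le\dim V$, a point $\kappa\in\RR^N$ is \emph{$D$-deep} if
\[
u\cdot\kappa\le\lambda_D(u\cdot G)\qquad\text{for all }u\in\RR^N.
\]
\end{definition}

Being uncoupled is a symmetric relation. The vectors uncoupled from a given vector form a subspace of codimension at most $q$. If $x$ and $y$ are uncoupled unit vectors, then
\begin{equation}\label{seg}
g\big(\sqrt{1-t}\,x+\sqrt t\,y\big)=(1-t)g(x)+tg(y),\qquad0\le t\le1.
\end{equation}
The successive choice of uncoupled vectors is a device used by Knill, Laflamme, and Viola \cite{KLV} to construct error correcting codes, see also \cite{LP}. The next lemma is an elementary form of the index criterion for zeros of quadratic maps, compare \cite[Chapter 20]{AS}.

\begin{lemma}\label{attain}
Let $\kappa$ be $D$-deep. Every subspace $W\subset V$ of codimension at most $D-q-1$ contains a unit vector $x$ with $g(x)=\kappa$.
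\end{lemma}

\begin{proof}
Choose a unit vector $x\in W$ which minimizes the length of $u=\kappa-g(x)$. The vectors in $W$ uncoupled from $x$ form a subspace of codimension at most $D-1$ in $V$. This subspace meets the span of the top $D$ eigenvectors of $u\cdot G$ nontrivially. So it contains a unit vector $y$ with
\[
u\cdot g(y)\ge\lambda_D(u\cdot G)\ge u\cdot\kappa=u\cdot g(x)+|u|^2.
\]
By \eqref{seg} and the choice of $x$, the function $t\mapsto|u-t(g(y)-g(x))|^2$ on $[0,1]$ has its minimum at $t=0$. Its derivative there is at most $-2|u|^2$. Hence $u=0$.
\end{proof}

The origin need not be deep, even for a traceless tuple. For instance, one large positive eigenvalue may offset many small negative ones. However, there is always a deep point which can be offset by an operator of small trace. We find it by Helly's theorem, as in the usual proof of Rado's centerpoint theorem.

\begin{lemma}\label{helly}
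Let $G$ be traceless and $r=\dim V$. Let $s,\ell,D$ be positive integers, and put $j=q(D-1)$. Assume that
\[
s<\ell,\qquad s\le j,\qquad \ell j\le sr.
\]
Then there are a $D$-deep point $\kappa$ and an operator $0\le T\le I$ such that
\begin{equation}\label{offset}
\tr T=s\qquad\text{and}\qquad G(T)+(\ell-s)\kappa=0.
\end{equation}
\end{lemma}

\begin{proof}
The assumptions imply that $j<r$, and in particular $D\le r$. Let $B\subset\RR^N$ be the set of all $\kappa$ for which \eqref{offset} holds with some $0\le T\le I$. The sets
\[
B_u=\{\kappa\in B:u\cdot\kappa\le\lambda_D(u\cdot G)\},\qquad u\in\RR^N,
\]
are compact and convex, and we must show that they have a common point. By Helly's theorem it suffices to do this for any $q=N+1$ of them, say $B_{u_1},\dots,B_{u_q}$.

Choose a subspace $W$ of dimension $j$ which contains the top $D-1$ eigenvectors of each $u_i\cdot G$. Put
\[
\kappa=\frac{G(I-P_W)}{r-j}=-\frac{G(P_W)}{r-j}.
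\]
Every unit vector $x\perp W$ satisfies $u_i\cdot g(x)\le\lambda_D(u_i\cdot G)$. Averaging over an orthonormal basis of $W^\perp$ gives $u_i\cdot\kappa\le\lambda_D(u_i\cdot G)$ for all $i$.

It remains to check that $\kappa\in B$. Let
\[
T=\alpha P_W+\beta I,\qquad\alpha=\frac{\ell-s}{r-j},\qquad\beta=\frac{s-\alpha j}{r}.
\]
Then \eqref{offset} holds. The inequality $\ell j\le sr$ is equivalent to $\beta\ge0$, so $T\ge0$. Finally, $(\alpha+\beta)j\le\tr T=s\le j$, so $T\le I$.
\end{proof}

\begin{proposition}\label{subspace}
Let $n\ge2$ and let $G$ be traceless. Let $s\ge1$ and $\ell\ge s+n-1$ be integers such that
\begin{equation}\label{size}
\dim V\ge\frac{2\ell^2q^2}{s}.
\end{equation}
Then there are a balanced subspace $E$ of dimension $\ell$, a subspace $C\subset E$ with $\dim(E\ominus C)\le s+n-1$, and a point $\kappa\in\RR^N$ such that
\begin{equation}\label{scalar}
P_EG_ac=\kappa_ac\qquad\text{for all }c\in C\text{ and all }a.
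\end{equation}
\end{proposition}

\begin{proof}
Take $D=2\ell q+1$, so that $j=q(D-1)=2\ell q^2$. Since $n\ge2$, we have $s<\ell\le j$, and \eqref{size} says that $\ell j\le s\dim V$. Let $\kappa$ and $T$ be given by Lemma \ref{helly}. By Lemma \ref{bp} we may assume that $T$ has at most $n$ eigenvalues in $(0,1)$. If it has none, then its rank is $s$. Otherwise the eigenvalue $1$ has multiplicity at most $s-1$. In either case
\[
T=\sum_{i=1}^ht_iv_iv_i^*,\qquad h\le s+n-1\le\ell,
\]
where $v_1,\dots,v_h$ are orthonormal, $0<t_i\le1$, and $\sum_it_i=s$.

We now choose unit vectors $c_1,\dots,c_\ell$ in turn, so that $g(c_i)=\kappa$ and $c_i$ is uncoupled from each of $v_1,\dots,v_h,c_1,\dots,c_{i-1}$. The second requirement defines a subspace of codimension at most $(2\ell-1)q=D-q-1$. So the choice is possible by Lemma \ref{attain}. Put
\[
w_i=\begin{cases}
\sqrt{t_i}\,v_i+\sqrt{1-t_i}\,c_i&1\le i\le h,\\
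c_i&h<i\le\ell.
\end{cases}
\]
These are pairwise uncoupled unit vectors. Let $E$ be their span. By \eqref{seg} and \eqref{offset},
\[
G(P_E)=\sum_{i=1}^\ell g(w_i)=G(T)+(\ell-s)\kappa=0.
\]
The compression of each $G_a$ to $E$ is diagonal in the basis $w_1,\dots,w_\ell$, and its $i$th entry is $\kappa_a$ for $i>h$. Hence \eqref{scalar} holds with $C=\operatorname{span}\{w_i:i>h\}$.
\end{proof}

\section{Decompositions of matrices and channels}\label{S4}

We use Proposition \ref{subspace} in two ways. With large $s$ and $\ell$ it provides the absorbing subspace. With $s=1$ and $\ell=n$ it provides a single block.

\begin{proof}[Proof of Theorem \ref{block}]
The last assertion is proved in Example \ref{ex1}. For $n=1$ we have $N\le2$, and the first assertion is the zero diagonal theorem \cite{Fi}. Assume that $n\ge2$, and let $V=\CC^{kn}$. The hypothesis on $N$ is \eqref{q}, and $k\ge64n^3q^5$. Put
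\[
R=2n^2q^2,\qquad s=qR.
\]
Let $p$ be the power of $2$ with $2qR\le p<4qR$, and put $\ell=pn-R$. Note that $p<8n^2q^3\le k$.

First we set aside the absorbing subspace. We have $\ell\ge4qR-R\ge s+n-1$. Since $\ell<4nqR$, we also have
\[
\frac{2\ell^2q^2}{s}<32n^2q^3R=64n^4q^5\le kn.
\]
Let $E$, $C$, and $\kappa$ be given by Proposition \ref{subspace} for these $s$ and $\ell$.

Next we decompose most of $E^\perp$. This subspace is balanced and has dimension $(k-p)n+R$. Every balanced subspace of dimension at least $R$ contains a balanced subspace of dimension $n$. Indeed, this follows from Proposition \ref{subspace}, applied to the compression of $G$ with the parameters $(1,n)$ in place of $(s,\ell)$. Using this fact $k-p$ times, we obtain an orthogonal decomposition
\[
E^\perp=W_1\oplus\dots\oplus W_{k-p}\oplus L
\]
into balanced subspaces, where $\dim W_i=n$ and $\dim L=R$.

Finally we absorb $L$. The subspace $V_0=E\oplus L$ is balanced and has dimension $pn$. Let
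\[
C_0=\{c\in C:c\perp G_aL\text{ for }a=1,\dots,N\}.
\]
For $c\in C_0$ we have $P_LG_ac=0$, and so $P_{V_0}G_ac=\kappa_ac$ by \eqref{scalar}. Moreover,
\begin{align*}
\dim(V_0\ominus C_0)&=\dim L+\dim(E\ominus C)+\dim(C\ominus C_0)\\
&\le R+(s+n-1)+NR=2qR+n-1<p+n.
\end{align*}
Thus Proposition \ref{finish} applies to the compression of $G$ to $V_0$. It splits $V_0$ into $p$ balanced subspaces of dimension $n$. Together with $W_1,\dots,W_{k-p}$, these give the projections in \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\rank J(\Phi)\le kn$, we can write $J(\Phi)=AA^*$ with $A:\CC^{kn}\to\CC^n\otimes\CC^m$. Let $H_1,\dots,H_N$, where $N=n^2$, be a basis of the hermitian $n\times n$ matrices. By \eqref{choi}, the hermitian matrices
\[
G_a=A^*(H_a\otimes I_m)A-\frac{\tr H_a}{kn}\,I_{kn}
\]
are traceless. Let $P_1,\dots,P_k$ be given by Theorem \ref{block}, and put $J_j=kAP_jA^*$. Each $J_j$ is positive semidefinite of rank at most $n$, and
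\[
\tr\big((H_a\otimes I_m)J_j\big)=k\tr(G_aP_j)+\tr H_a=\tr H_a.
\]
Hence $J_j$ is the Choi matrix of a channel $\Phi_j$. Since $\frac1k\sum_jJ_j=AA^*$, we get $\Phi=\frac1k\sum_j\Phi_j$. The last assertion follows by taking $k=m$, because the Choi rank is always at most $mn$.
\end{proof}

\section{Examples}\label{S5}

The first example shows that the bound on $N$ in Theorem \ref{block} is sharp. The other two show that the lower bounds on $k$ in Theorems \ref{block} and \ref{main} cannot be dropped. We do not expect their exponents to be optimal.

\begin{example}\label{ex1}
Let $k\ge2$ and let $F\subset\CC^{kn}$ have dimension $n+1$. Let $G_1,\dots,G_N$ be a basis of the traceless hermitian operators supported on $F$, so that $N=n^2+2n$. If $P$ is a projection of rank $n$ with $G(P)=0$, then $P_FPP_F$ is a multiple of $P_F$. Since its rank is at most $n$, it is zero. Such projections cannot add up to the identity.
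\end{example}

\begin{example}\label{ex2}
Let $k\ge2$ and $r=kn$. Let $\mathcal G\subset M_r$ be the real span of the $2r-1$ traceless hermitian matrices
\[
E_{11}-\tfrac1rI,\qquad E_{1b}+E_{b1},\qquad i(E_{1b}-E_{b1}),\qquad b=2,\dots,r.
\]
Suppose that $P$ is a projection of rank $n$ with $\tr(YP)=0$ for all $Y\in\mathcal G$. Then the first standard basis vector is an eigenvector of $P$ with eigenvalue $1/k$, which is impossible. So if $N\ge2kn-1$, there need not be even one balanced subspace of dimension $n$.
\end{example}

\begin{example}\label{ex3}
Let $2\le k\le n/2$ and $r=kn$. We construct a channel on $M_n$ of Choi rank $kn$ which is not a convex combination of $k$ channels of Choi rank at most $n$.

Let $\mathcal G$ be as in Example \ref{ex2}. Since $2r-1\le n^2-1$, there is a real linear map $\Theta$ from the hermitian $n\times n$ matrices onto $\mathcal G$ with $\Theta(I)=0$. Extend it linearly to $M_n$, and put
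\[
\Gamma(H)=\frac{\tr H}{r}\,I_r+\varepsilon\Theta(H).
\]
The first term has a positive definite Choi matrix, so $\Gamma$ is a channel for small $\varepsilon>0$. By Stinespring's theorem there are an integer $m$ and operators $K_1,\dots,K_r:\CC^n\to\CC^m$ such that
\[
\sum_aK_a^*K_a=I,\qquad\Gamma(H)_{ab}=\tr(K_aHK_b^*).
\]
Their Gram matrix $\Gamma(I)$ is invertible. Hence the channel $\Phi(H)=\sum_aK_aHK_a^*$ has Choi rank $r$.

Suppose that $\Phi=\sum_{j=1}^kt_j\Phi_j$, where $t_j\ge0$ and each $\Phi_j$ is a channel of Choi rank at most $n$. Listing $n$ Kraus operators for each $t_j\Phi_j$ gives a Kraus family $L_1,\dots,L_r$ for $\Phi$. Two Kraus families of the same length are related by a unitary matrix \cite{Ch}, so $L_b=\sum_aU_{ba}K_a$ with $U$ unitary. Let $P=U^*(E_{11}+\dots+E_{nn})U$. Then
\[
\tr(P\Gamma(H))=\sum_{b=1}^n\tr(L_bHL_b^*)=t_1\tr H.
\]
Taking $H$ traceless and hermitian gives $\tr(YP)=0$ for all $Y\in\mathcal G$, contrary to Example \ref{ex2}.

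This is not a counterexample to Conjecture \ref{conj}. For small $\varepsilon$ the channel $\Gamma$ has Choi rank $nr$, which forces $m\ge nr>k$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} A. A. Agrachev and Yu. L. Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.

\bibitem{Ba} A. I. Barvinok, \emph{Problems of distance geometry and convex properties of quadratic maps}, Discrete Comput. Geom. \textbf{13} (1995), 189--202.

\bibitem{Ch} M.-D. Choi, \emph{Completely positive linear maps on complex matrices}, Linear Algebra Appl. \textbf{10} (1975), 285--290.

\bibitem{Do} M. G. Dobbins, \emph{A point in a $nd$-polytope is the barycenter of $n$ points in its $d$-faces}, Invent. Math. \textbf{199} (2015), 287--292.

\bibitem{Fi} P. A. Fillmore, \emph{On similarity and the diagonal of a matrix}, Amer. Math. Monthly \textbf{76} (1969), 167--169.

\bibitem{Ho} A. Horn, \emph{Doubly stochastic matrices and the diagonal of a rotation matrix}, Amer. J. Math. \textbf{76} (1954), 620--630.

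\bibitem{KLV} E. Knill, R. Laflamme, and L. Viola, \emph{Theory of quantum error correction for general noise}, Phys. Rev. Lett. \textbf{84} (2000), 2525--2528.

\bibitem{KW} N. Kumar and M. M. Wolf, \emph{The Ruskai--Audenaert conjecture and equipartitions of positive operators}, preprint (quoted from memory).

\bibitem{LR} D. G. Larman and C. A. Rogers, \emph{Paths in the one-skeleton of a convex body}, Mathematika \textbf{17} (1970), 293--314.

\bibitem{LP} C.-K. Li and Y.-T. Poon, \emph{Generalized numerical ranges and quantum error correction}, J. Operator Theory \textbf{66} (2011), 335--351.

\bibitem{Pa} G. Pataki, \emph{On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues}, Math. Oper. Res. \textbf{23} (1998), 339--358.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi, \emph{A Dirac-type theorem for $3$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

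\bibitem{Ru} M. B. Ruskai, \emph{Some open problems in quantum information theory}, arXiv:0708.1902.

\bibitem{RSW} M. B. Ruskai, S. Szarek, and E. Werner, \emph{An analysis of completely-positive trace-preserving maps on $M_2$}, Linear Algebra Appl. \textbf{347} (2002), 159--187.

\bibitem{WS} D.-S. Wang and B. C. Sanders, \emph{Quantum circuit design for accurate simulation of qudit channels}, New J. Phys. \textbf{17} (2015), 043004.

\end{thebibliography}

\end{document}
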